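\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[left=2cm,right=2cm,top=2cm,height=250mm]{geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Dx{\Delta_x}
\def\Nx{\nabla_x}
\def\Dt{\partial_t}
\def\E{\mathcal E_1}
\def\Ly{\mathcal L}
\def\eb{\varepsilon}

\begin{document}
\title[Strongly damped wave equation]{A short proof of dissipativity for a strongly damped wave equation with fast growing nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Kalantarov and Zelik on the global well-posedness and dissipativity of a strongly damped wave equation whose damping coefficient and interaction function have arbitrary polynomial growth. A shifted Li\'enard variable produces a functional which decreases outside a ball, so the growth rates of the two nonlinearities never have to be compared. Vanishing growth exponents are also examined. If the interaction function grows linearly, a sign condition implicit in the original proof has to be stated. If the damping coefficient is bounded, the theorem is shown to hold whatever its sign, which the original argument does not give.
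\end{abstract}
\maketitle

\section{Introduction}\label{s1}

Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary. This note concerns the problem
\begin{equation}\label{eq}
\begin{cases}
\Dt^2u+f(u)\Dt u-\gamma\Dt\Dx u-\Dx u+g(u)=h,\ \ u\big|_{\partial\Omega}=0,\\
u\big|_{t=0}=u_0,\ \ \Dt u\big|_{t=0}=u_1,
\end{cases}
\end{equation}
where $\gamma>0$, $h\in L^2(\Omega)$ and, for some $\alpha,C>0$ and $p,q\ge0$ with $p+q>0$,
\begin{equation}\label{fg}
\begin{cases}
1.\ \ f,g\in C^1(\R),\\
2.\ \ -C+\alpha|z|^p\le f(z)\le C(1+|z|^p),\\
3.\ \ -C+\alpha|z|^q\le g'(z)\le C(1+|z|^q).
\end{cases}
\end{equation}
We write $F$ and $G$ for the primitives of $f$ and $g$ which vanish at zero, $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the inner product of $L^2(\Omega)$, and $\lambda_1$ for the first Dirichlet eigenvalue of $-\Dx$. A \emph{strong solution} is a distributional solution for which $\xi_u:=(u,\Dt u)$ is continuous in time with values in
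\[
\E:=[H^2(\Omega)\cap H^1_0(\Omega)]\times H^1_0(\Omega),\qquad
\|\xi_u\|_{\E}^2:=\|\Dx u\|^2+\|\Nx\Dt u\|^2.
\]

For $f\equiv0$, the growth of $g$ is known to be no obstacle. Global strong solutions were constructed by Webb \cite{We}; see \cite{PZ} for their dissipativity and \cite{KZ09} for energy solutions. Khanmamedov \cite{Kh} treated both nonlinearities together when $f\ge0$ and $p,q\le4$. These restrictions were removed, for strong solutions, by Kalantarov and Zelik \cite{KZ}. Their result allows $f$ to change sign, as it does in the Van der Pol and FitzHugh--Nagumo models. The difficulty is then visible in the energy equality
\begin{equation}\label{energy}
\frac d{dt}\Big(\frac12\|\Dt u\|^2+A(u)\Big)+\gamma\|\Nx\Dt u\|^2+(f(u)\Dt u,\Dt u)=0,
\end{equation}
where $A(u):=\frac12\|\Nx u\|^2+(G(u),1)-(h,u)$: the last term has no sign, and the energy may grow.

Our aim is a simpler proof of the main result of \cite{KZ}, Theorem 1.1 there.

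\begin{theorem}\label{main}
Let $h\in L^2(\Omega)$ and let \eqref{fg} hold. If $q=0$, assume also that
\begin{equation}\label{sg}
g(z)z\ge0\ \text{ for all large }|z|
\end{equation}
(for $q>0$ this is automatic). Then problem \eqref{eq} has exactly one strong solution $\xi_u\in C(\R_+,\E)$ for each $\xi_u(0)\in\E$, and
\begin{equation}\label{dis}
\|\xi_u(t)\|_{\E}\le Q(\|\xi_u(0)\|_{\E})e^{-\beta t}+Q(\|h\|),\qquad t\ge0,
\end{equation}
where $\beta>0$ and the monotone function $Q$ depend only on $\Omega$, $\gamma$, $f$ and $g$.
\end{theorem}

Condition \eqref{sg} is not written in \cite{KZ}, but the statement is false if it is simply omitted. Indeed, $f(z)=z^2$ and $g(z)=-\lambda_1z$ satisfy \eqref{fg} with $p=2$, $q=0$. For $h=0$, every multiple of the first eigenfunction is then an equilibrium, which contradicts \eqref{dis}.

The proof in \cite{KZ} uses that $F(z)g(z)$ is positive and of order $|z|^{p+q+2}$ at infinity. This follows from \eqref{fg} if $p,q>0$ and is a tacit assumption otherwise. It implies both \eqref{sg} and
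\begin{equation}\label{sf}
\liminf_{|z|\to\infty}F(z)/z>0.
\end{equation}
Section \ref{s2} proves Theorem \ref{main} under \eqref{sf}, and so by itself replaces the whole of that proof.

The multiplier $\Dt u-\gamma\Dx u+F(u)$ is taken from \cite{KZ}, with two changes in its use. First, we replace $F(u)$ by $F(u)-\eb u$. The term $\eb\|\Dt u\|^2$ needed to compensate \eqref{energy} then appears in an exact identity, and there is no third identity with cross terms to absorb. Second, we do not bound the dissipation from below by a power of the functional. It is enough that the functional decreases at unit speed outside a ball. This removes the separate cases $q\ge p$ and $p>q$ and the nonlinear Gronwall inequality. Existence, uniqueness and the bound for $\Nx\Dt u$ are then all read off one estimate for the linear heat equation, which is the only result we quote beyond textbook analysis. Li\'enard variables and functions which decrease outside a ball are classical tools for ordinary differential equations, see \cite{SC,Yo}.

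Condition \eqref{sf} can fail only if $p=0$, for instance if $f$ is a negative constant. This case belongs to the statement in \cite{KZ} but is not covered by its proof. We settle it in Section \ref{s3}, which is needed for nothing else. The idea used there, that fast motion creates large gradients and thereby enhances dissipation, is borrowed from the work of Constantin, Kiselev, Ryzhik and Zlato\v s \cite{CKRZ} on advection and diffusion.

\section{Main estimate}\label{s2}

Below, $c$ and $C$ are positive constants which depend only on $\Omega,\gamma,f,g$ and an upper bound for $\|h\|$. The monotone functions $Q$, $Q_i$ depend only on $\Omega,\gamma,f,g$.

We recall the standard fact about the heat equation, see \cite[Ch.~II, \S3]{Te}. For $y(0)\in H_0^1(\Omega)$ and $k\in L^2(0,T;L^2)$, the equation $\Dt y-\gamma\Dx y=k$ has a unique solution $y\in C([0,T],H_0^1)$. This solution lies in $L^2(0,T;H^2)\cap H^1(0,T;L^2)$, and multiplication by $-2\Dx y$ gives
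\begin{equation}\label{heat}
\frac d{dt}\|\Nx y\|^2+\gamma\|\Dx y\|^2\le\gamma^{-1}\|k\|^2.
\end{equation}
Equation \eqref{eq} is a heat equation for $y=\Dt u$:
\begin{equation}\label{sys}
\Dt y-\gamma\Dx y=N(u,y):=h+\Dx u-f(u)y-g(u).
\end{equation}
Since $H^2(\Omega)\subset C(\overline\Omega)$ and $f,g\in C^1$, the map $N:H^2\times L^2\to L^2$ is bounded and Lipschitz on bounded sets. In particular, a strong solution on $[0,T]$ belongs to $H^1(0,T;H^2)\cap H^2(0,T;L^2)$. This justifies \eqref{energy} and the multiplications below.

The first step is to bound $\xi_u$ in $H^2\times L^2$.

\begin{theorem}\label{weak}
Under the assumptions of Theorem \ref{main}, let $u$ be a strong solution on $[0,T)$, $T\le\infty$, and let $m:=\|\xi_u(0)\|_{\E}+\|h\|$. Then, on this interval,
\[
\|\Dx u(t)\|+\|\Dt u(t)\|\le
\begin{cases}
Q(m)&\text{for all }t,\\
Q(\|h\|)&\text{for }t\ge Q(m).
\end{cases}
\]
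\end{theorem}

Given $\eb>0$, fix $\kappa>0$ such that $\kappa f\ge-\eb$. Let $\phi(z):=F(z)-\eb z$ and $\Phi(z):=\int_0^z\phi$. Then
\[
a(u):=-\Dx u+g(u)-h\quad\text{and}\quad b(u):=-\gamma\Dx u+\phi(u)
\]
are the $L^2$-gradients of $A(u)$ and of $B(u):=\frac\gamma2\|\Nx u\|^2+(\Phi(u),1)$. Our functional is
\[
\Ly:=\frac12\|\Dt u+b(u)\|^2+\frac\kappa2\|\Dt u\|^2+(1+\kappa)A(u)+\eb B(u).
\]
It is bounded when $\xi_u$ and $h$ range over bounded sets of $\E$ and $L^2$. We also put $r:=\max\{p,q\}>0$ and $I(u):=(|u|^r,|\Nx u|^2)$.

\begin{lemma}\label{lyap}
Let \eqref{fg} hold and let $\eb>0$ be fixed. Then every strong solution satisfies
\begin{gather}
\frac d{dt}\Ly+c\big(\|\xi_u\|_{\E}^2+I(u)\big)\le C-(g(u),\phi(u)),\label{dL}\\
\Ly\ge c\big(\|\Dx u\|^2+\|\Dt u\|^2+\|u\|_{L^{r+2}}^{r+2}\big)-C.\label{coer}
\end{gather}
\end{lemma}

\begin{proof}
Equation \eqref{eq} reads $\Dt(\Dt u+b(u))+\eb\Dt u+a(u)=0$. Multiplying it by $\Dt u+b(u)$, we get
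\[
\frac d{dt}\Big(\frac12\|\Dt u+b(u)\|^2+A(u)+\eb B(u)\Big)+\eb\|\Dt u\|^2+(a(u),b(u))=0.
\]
Adding \eqref{energy} multiplied by $\kappa$ gives
\begin{equation}\label{key}
\frac d{dt}\Ly+\kappa\gamma\|\Nx\Dt u\|^2+(a(u),b(u))\le0.
\end{equation}
Note that $\phi'(z)+\gamma g'(z)\ge c|z|^r-C$ and $\|\Nx u\|^2\le\|\Dx u\|\|u\|$. Hence, by integration by parts and the Young inequality,
\begin{align*}
(a(u),b(u))-(g(u),\phi(u))
&=\gamma\|\Dx u\|^2+(\phi'(u)+\gamma g'(u),|\Nx u|^2)+\gamma(h-g(0),\Dx u)-(h,\phi(u))\\
&\ge\frac\gamma2\|\Dx u\|^2+cI(u)-C\big(1+\|u\|^2+\|\phi(u)\|\big).
\end{align*}
The embedding $H_0^1\subset L^4$, applied to $|u|^{r/2}u$, gives $\||u|^{r+2}\|\le CI(u)$. Since $z^2+|\phi(z)|=o(|z|^{r+2})$ at infinity, it follows that $\|u\|^2+\|\phi(u)\|\le\delta I(u)+C_\delta$ for every $\delta>0$. Thus \eqref{key} implies \eqref{dL}.

The second derivative of $(1+\kappa)G+\eb\Phi$ is at least $c|z|^r-C$. Integrating twice, we see that $\Ly+C$ controls $\|u\|_{L^{r+2}}^{r+2}$, $\|\Nx u\|^2$, $\|\Dt u\|^2$ and $\|b(u)\|^2$. This gives \eqref{coer}, because
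\[
\gamma\|\Dx u\|^2=-(b(u),\Dx u)-(\phi'(u),|\Nx u|^2)\le\|b(u)\|\|\Dx u\|+C\|\Nx u\|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak} under condition \eqref{sf}]
Take $\eb$ smaller than the lower limit in \eqref{sf}. By \eqref{sg}, $g(z)\phi(z)\ge0$ for large $|z|$, so $g\phi$ is bounded from below. Then \eqref{dL} shows that $\frac d{dt}\Ly\le-1$ whenever $\xi_u$ lies outside a certain ball of $\E$. Let $R$ be an upper bound for $\Ly$ on this ball; it does not depend on the solution. Then $\frac d{dt}\Ly\le-1$ whenever $\Ly>R$, and therefore
\begin{equation}\label{barrier}
\Ly(t)\le\max\{R,M-t\}
\end{equation}
with $M=\Ly(0)$. Since $R\le Q(\|h\|)$ and $M\le Q(m)$, the assertion follows from \eqref{coer}.
\end{proof}

We turn to local existence and uniqueness.

\begin{proposition}\label{local}
Let $f,g\in C^1(\R)$ and $\xi_0=(u_0,u_1)\in\E$. Then \eqref{eq} has a strong solution on an interval $[0,T]$ whose length depends only on a bound for $\|\xi_0\|_{\E}+\|h\|$. Two strong solutions with the same data coincide as long as both exist.
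\end{proposition}

\begin{proof}
Let $T\le1$ and $X:=C([0,T],\E)$. For $\xi\in X$, solve $\Dt y-\gamma\Dx y=N(\xi)$, $y(0)=u_1$, and put $\mathcal T\xi:=(u_0+\int_0^ty,\,y)$. The strong solutions are exactly the fixed points of $\mathcal T:X\to X$. Integrating \eqref{heat}, we find, with $C_0=C_0(\gamma)$,
\[
\|\mathcal T\xi\|_X\le C_0\|\xi_0\|_{\E}+C_0\sqrt T\sup_{[0,T]}\|N(\xi)\|,\qquad
\|\mathcal T\xi-\mathcal T\eta\|_X\le C_0\sqrt T\sup_{[0,T]}\|N(\xi)-N(\eta)\|.
\]
So, for any $\varrho\ge C_0\|\xi_0\|_{\E}+1$, the map $\mathcal T$ is a contraction of the ball $\{\|\xi\|_X\le\varrho\}$ if $T$ is small in terms of $\varrho$ and $\|h\|$. This proves existence. Since $\varrho$ may be taken arbitrarily large, two solutions which agree at some moment also agree shortly afterwards. This proves uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider the solution on its maximal interval of existence and let $\beta:=\gamma\lambda_1/2$. Since $N$ is bounded on bounded sets of $H^2\times L^2$, Theorem \ref{weak} gives
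\[
\|\Dx u(t)\|^2+\|N(\xi_u(t))\|^2\le Q_1(m)e^{4\beta(Q(m)-t)}+Q_1(\|h\|).
\]
Apply \eqref{heat} to \eqref{sys}, use $\gamma\|\Dx y\|^2\ge2\beta\|\Nx y\|^2$ and integrate. The result is
\[
\|\xi_u(t)\|_{\E}\le Q_2(m)e^{-\beta t}+Q_2(\|h\|).
\]
Hence the solution is global by Proposition \ref{local}. Finally, $Q_2(m)\le Q_2(2\|\xi_u(0)\|_{\E})+Q_2(2\|h\|)$, which gives \eqref{dis}.
\end{proof}

\begin{remark}
The upper bound for $g'$ in \eqref{fg} has not been used so far. Under \eqref{sf}, the function $g$ may therefore grow arbitrarily fast.
\end{remark}

\begin{remark}
If \eqref{fg} holds with $q=0$ and \eqref{sg} fails, only estimate \eqref{dis} can be lost. Indeed, $|g\phi|\le C(1+|z|^{r+2})$ in this case, so $\Ly$ grows at most exponentially by Lemma \ref{lyap}. Then \eqref{coer}, \eqref{heat} and Proposition \ref{local} still give a unique global strong solution.
\end{remark}

\section{Bounded damping of arbitrary sign}\label{s3}

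In this section, we prove Theorem \ref{weak}, and with it Theorem \ref{main}, in the remaining case: $p=0$, $q>0$ and \eqref{sf} is not assumed. A large solution then behaves like a family of independent oscillators, one at each point $x$. Their frequencies depend on their amplitudes, which vanish on $\partial\Omega$, so neighbouring oscillators go out of phase. The next lemma expresses this.

\begin{lemma}\label{mix}
Let $q>0$ and let $\bar g$ be locally Lipschitz with $c|z|^{q+2}\le\bar g(z)z\le C|z|^{q+2}$. Let $U(s,x)$ solve $\partial_s^2U+\bar g(U)=0$ in the sense of distributions on $(0,\infty)\times\Omega$. Assume that, for every $S>0$, the functions $V:=\partial_sU$ and $W:=|U|^{q/2}U$ belong to $L^2(0,S;H_0^1)$ and $\int_0^S\|\Nx V\|^2ds\le CS$. Then $U=0$.
\end{lemma}

\begin{proof}
The nonzero orbits of $z''+\bar g(z)=0$ are closed curves, symmetric under $z'\mapsto-z'$. So each nonzero solution has a minimal period $2\pi/\nu$, and $z'$ is positive on one half of the period and negative on the other. The frequency $\nu$ depends continuously on the initial data. By the Wirtinger inequality, with integrals over one period,
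\[
\nu^2\int|z'|^2\le\int\bar g(z)^2\le C\max|z|^q\int\bar g(z)z=C\max|z|^q\int|z'|^2.
\]
Thus $\nu$ remains continuous if we set $\nu=0$ for the zero solution.

Extend $U$ by zero to $x\in\R^3$. For almost every $x$, the function $U(\cdot,x)$ solves the ordinary differential equation. Hence we can fix $s_0$ such that $V(s_0),W(s_0)\in H^1(\R^3)$ and $(U,V)$ is obtained almost everywhere from $(U,V)(s_0)$ by the flow of this equation. On almost every line $\Lambda$ parallel to the $x_1$-axis, $V(s_0)$ and $W(s_0)$, and so also $U(s_0)$, have continuous compactly supported representatives. The flow then gives a continuous representative of $(U,V)$ on $\R_+\times\Lambda$, whose frequency $\nu(x)$ is continuous and compactly supported on $\Lambda$. By the Fubini theorem and the Fatou lemma, almost every $\Lambda$ also satisfies $V(s)\in H^1(\Lambda)$ for almost all $s$, and
\[
K_\Lambda:=\liminf_{S\to\infty}\frac1S\int_0^S\!\!\int_\Lambda|\partial_{x_1}V|^2\,dx_1\,ds<\infty.
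\]
Consequently,
\begin{equation}\label{holder}
\liminf_{S\to\infty}\frac1S\int_0^S|V(s,x)-V(s,x')|^2ds\le K_\Lambda|x-x'|,\qquad x,x'\in\Lambda.
\end{equation}

If $U\ne0$, then $\nu\not\equiv0$ on one of these lines. Let $x$ be a boundary point in $\Lambda$ of the set $\{\nu>\frac12\max_\Lambda\nu\}$. Then $\nu(x)>0$, and there are points $x'\in\Lambda$ arbitrarily close to $x$ with $\nu(x')>\nu(x)$. Choose $\theta$ so that $\sigma(s):=\sin(\nu(x)s+\theta)$ has the same sign as $V(s,x)$. The time average of $\sigma V(\cdot,x)$ is a number $\mu>0$. The time average of $\sigma V(\cdot,x')$ is zero, because $\nu(x)$ is not an integer multiple of $\nu(x')$. Now \eqref{holder} and the Cauchy--Schwarz inequality give $\mu^2\le K_\Lambda|x-x'|$, which fails as $x'\to x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak} for $p=0$]
Take $\eb=1$. Now $r=q$ and $|\phi(z)|\le C|z|$. Put
\[
P:=1+\|u\|_{L^{q+2}}^{q+2},\qquad D:=\|\Nx\Dt u\|^2+I(u).
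\]
By \eqref{fg} and \eqref{coer}, we may add a constant to $\Ly$ so that it becomes comparable to $\|\Dx u\|^2+\|\Dt u\|^2+P$. Then \eqref{dL} gives
\begin{equation}\label{dL0}
\frac d{dt}\Ly+c(\Ly+D)\le CP\le K\Ly
\end{equation}
for some constant $K$. Let $M:=e^K\Ly(0)+2$, so that $\Ly(t)<M-t$ for $t\le1$. As in Section \ref{s2}, it suffices to prove \eqref{barrier} with this $M$ and some $R$ depending only on the bound for $\|h\|$.

Suppose that no $R=n\in\mathbb N$ works. Then there are solutions $u_n$, with forces $h_n$ obeying that bound, and first moments $t_n>1$ at which $\Ly_n(t)=\max\{n,M_n-t\}$. Put $\ell_n:=\Ly_n(t_n)\ge n$. By \eqref{dL0} and the choice of $t_n$,
\[
e^{-K}\ell_n\le\Ly_n(t_n-\tau)\le\ell_n+\tau,\qquad0\le\tau\le1.
\]
Integrating \eqref{dL0}, we therefore obtain
\begin{equation}\label{avg}
c\int_{t_n-\tau}^{t_n}(\ell_n+D_n)\,dt\le\int_{t_n-\tau}^{t_n}P_n\,dt\le C\ell_n\tau,\qquad0\le\tau\le1.
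\end{equation}

We now rescale. Let $d_n:=\ell_n^{1/(q+2)}$, $\omega_n:=d_n^{q/2}\to\infty$ and, for $0\le s\le\omega_n$,
\[
U_n(s):=d_n^{-1}u_n(t_n-s/\omega_n),\qquad V_n:=\partial_sU_n,\qquad W_n:=|U_n|^{q/2}U_n.
\]
Since $d_n^2\omega_n^2=\ell_n$, we have $\|V_n(s)\|+\|W_n(s)\|\le C$, and \eqref{avg} becomes
\begin{equation}\label{avg2}
c\int_0^S\big(1+\|\Nx V_n\|^2+\|\Nx W_n\|^2\big)ds\le\int_0^S\big(\ell_n^{-1}+\|W_n\|^2\big)ds\le CS,\qquad S\le\omega_n.
\end{equation}
With $g_n(z):=d_n^{-q-1}g(d_nz)$, equation \eqref{eq} takes the form
\begin{equation}\label{resc}
\partial_s^2U_n+g_n(U_n)=\omega_n^{-1}\big(f(d_nU_n)V_n-\gamma\Dx V_n\big)+\omega_n^{-2}\Dx U_n+d_n^{-q-1}h_n.
\end{equation}
As $f$ is bounded, the right-hand side tends to zero in the sense of distributions.

It remains to pass to the limit along a subsequence. By \eqref{fg} and the Arzel\`a--Ascoli theorem, $g_n\to\bar g$ locally uniformly, with $\bar g$ as in Lemma \ref{mix}. By \eqref{avg2}, there are $s_n\in[0,1]$ such that $W_n(s_n)$ is bounded in $H^1_0(\Omega)$. Moreover, $U_n(s)-U_n(s_n)=\int_{s_n}^sV_n$ is bounded in $H^1((0,S)\times\Omega)$ for every $S$. The Rellich theorem, applied to these two sequences, allows us to assume that $U_n\to U$ almost everywhere in $\R_+\times\Omega$.

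Further, $W_n$ is bounded in $L^\infty(0,S;L^2)\cap L^2(0,S;L^6)\subset L^{10/3}((0,S)\times\Omega)$, so $W_n^2$ is uniformly integrable. Since $|U_n|+|g_n(U_n)|\le C(1+W_n^2)$, the Vitali theorem gives
\[
U_n\to U,\qquad g_n(U_n)\to\bar g(U),\qquad W_n^2\to|U|^{q+2}\qquad\text{in }L^1((0,S)\times\Omega).
\]
By \eqref{resc}, \eqref{avg2} and weak lower semicontinuity, $U$ satisfies the assumptions of Lemma \ref{mix}. Hence $U=0$. But then the middle term of \eqref{avg2} with $S=1$ tends to zero, while the left one is at least $c$. This contradiction completes the proof.
\end{proof}

\end{document}
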